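\documentclass[prl,twocolumn,aps,a4paper]{revtex4}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{When is a breathing gravitational wave a marker for extra dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The breathing polarization of gravitational waves has been proposed as a marker for extra dimensions, but 4-dimensional scalar-tensor theories have it too. We give a polarization marker which does imply extra dimensions. Consider the 4-dimensional two-derivative theories of gravity, massless scalars and $n$ Abelian vectors, with arbitrary scalar-dependent couplings. Suppose that a tensor wave crossing a background field can acquire a breathing part, but can never become a pure breathing wave. We prove that the theory is then, up to electric-magnetic duality, the Kaluza-Klein reduction on a torus of $(4+n)$-dimensional Einstein gravity, possibly with minimally coupled scalars. Conversely, in such a reduction and on every background, the breathing amplitude of an initially circular wave is proportional to the geometric mean of its two helicity amplitudes. The marker does not depend on the size of the extra dimensions, and their number can be read from the polarization transfer matrices.
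\end{abstract}

\maketitle

\emph{I. Introduction.}-
Polarization is one of the few properties of a gravitational wave that can respond to extra dimensions however small they are. Alesci and Montani \cite{AM} reduced a linear 5-d wave on a Kaluza-Klein (KK) background and found that the 4-d strain has a trace, so that a ring of test particles breathes while it is sheared. They proposed this as a reliable marker for an extra dimension. The breathing mode was later obtained for any compact Ricci-flat internal space \cite{ALG} and in the nonlinear theory near null infinity \cite{FSS}. Binary waveforms and detectability have also been studied \cite{Du,Song,Torri}.

Closest to the present work, Liu, Dong and Liu \cite{LDL} observed that a tensor wave whose polarization plane is tilted into an extra dimension is seen with correlated tensor and breathing amplitudes. Wang \emph{et al.} \cite{Wang} have recently fitted the tilt angles, as free parameters, to binary events.

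These results lead from extra dimensions to a signal. A marker needs the opposite implication, and for the breathing mode this is false: the strain of \cite{AM} is also that of Brans-Dicke theory \cite{ELL}. Higher-dimensional origins have been deduced from an assumed hidden symmetry \cite{BMG,CJLP}, and from colour-kinematics duality for a massive tower \cite{MRT}. We know of no polarization property that has been proved to force them.

In this letter we find such a property by looking at how the breathing is acquired. In a background vector field a gravitational wave mixes with a vector wave \cite{Gert,Gerlach,OU}, and the vector wave can mix with a scalar one (see \cite{CCM,Garoffolo,Kobayashi} for propagation and mixing in other theories). We prove a trichotomy for a general class of 4-d theories. Either no plane-wave background gives a tensor wave any breathing, or some plane-wave background turns a tensor wave into a pure breathing wave, or the theory is a KK theory. In the last case a pure breathing wave is never produced, on any background.

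We assume no symmetry of the scalar manifold and no special form of the couplings; both are derived. The criterion involves neither the amplitude of the source nor the size of the extra dimensions.

\emph{II. $(4+n)$-d wave on a KK background.}-
We consider the 4-d theories
\begin{equation}
\begin{split}
\mathcal L=\sqrt{-g}\,\big[&R-2G_{IJ}\,\partial_\mu\phi^I\partial^\mu\phi^J\\
&-N_{ij}F^i_{\mu\nu}F^{j\mu\nu}-\Theta_{ij}F^i_{\mu\nu}\tilde F^{j\mu\nu}\big].
\end{split}\label{L}
\end{equation}
The scalars take values in a connected Riemannian manifold $(\Sigma,G)$ of any dimension, and $F^i=dA^i$ with $i=1,\dots,n$. The real symmetric matrices $N(\phi)>0$ and $\Theta(\phi)$ are arbitrary smooth functions on $\Sigma$. Test particles follow the geodesics of $e^{2\Omega(\phi)}g$, with $\Omega$ also arbitrary and smooth. This class contains Brans-Dicke theory, Einstein-Maxwell-dilaton theory and the bosonic sectors of the ungauged supergravities.

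Waves are treated in geometric optics. We write the transverse strain felt by the test particles as
\begin{equation}
\mathsf H=\begin{pmatrix}h_b+h_+&h_\times\\ h_\times&h_b-h_+\end{pmatrix},\qquad
\det\mathsf H=h_b^2-h\tilde h,\label{H}
\end{equation}
where $h=h_++ih_\times$ and $\tilde h=h_+-ih_\times$. For a real strain $\tilde h=\bar h$. For the complex amplitude of a monochromatic wave, $h$ and $\tilde h$ are the two independent helicity amplitudes.

A \emph{tensor wave} is one whose vector and scalar amplitudes vanish. It is \emph{circular} if $h\tilde h=0$. A \emph{pure breathing wave} has $h=\tilde h=0$ and $h_b\neq0$, whatever its vector amplitudes.

Now take Einstein gravity in $D=4+n$ dimensions, with any number (possibly zero) of minimally coupled scalars $\chi^a$:
\begin{equation}
\hat R_{PQ}=2G'_{ab}(\chi)\,\partial_P\chi^a\partial_Q\chi^b.\label{ED}
\end{equation}
For fields independent of the torus coordinates $y^i$, put
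\begin{equation}
d\hat s^2=\Delta^{-1/2}g+\gamma_{ij}(dy^i+2A^i)(dy^j+2A^j),\label{ansatz}
\end{equation}
with $\Delta=\det\gamma$. The standard reduction gives \eqref{L} with
\begin{equation}
\begin{gathered}
N=\Delta^{1/2}\gamma,\qquad \Theta=0,\\
G=\frac18\Big[\tr(N^{-1}dN)^2-\frac{(d\ln\det N)^2}{n+2}\Big]+G'(\chi).
\end{gathered}\label{KK}
\end{equation}
We call \eqref{L} a \emph{KK theory} if \eqref{KK} holds, with $(\gamma,\chi)$ local coordinates near each point of $\Sigma$, and if $\Omega$ is locally a function of $\Delta$ and $\chi$ alone. We set
\begin{equation}
\Omega_0=-\tfrac14\ln\Delta,\qquad \kappa=(\partial\Omega/\partial\Omega_0)_\chi .
\end{equation}
Particles that feel the base metric $\Delta^{-1/2}g$, as in \cite{AM}, have $\Omega=\Omega_0$ and $\kappa=1$.

Perturb any solution of \eqref{ED} by $\delta\hat g_{PQ}=\re(\varepsilon_{PQ}e^{i\omega S})$, and let $k=dS$. In Lorenz gauge
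\begin{equation}
\hat\Box\,\delta\hat g_{PQ}=-8G'_{ab}\,\partial_{(P}\chi^a\nabla_{Q)}\delta\chi^b+\dots,
\end{equation}
where the dots contain no derivatives of the perturbation. In this gauge the equation for $\delta\chi$ contains no derivative of $\delta\hat g$. Hence the leading amplitude of $\delta\chi$ stays zero if it starts at zero.

The usual expansion in $\omega$ \cite{Isaacson} gives $k^2=0$ and $\varepsilon_{PQ}k^Q=\frac12\varepsilon^Q{}_Q\,k_P$. Thus $\varepsilon$ defines a traceless symmetric tensor $\mathcal E$ on the $(n+2)$-dimensional screen $k^\perp/k$. At the next order, $2\nabla_k\varepsilon_{PQ}+(\nabla\!\cdot k)\varepsilon_{PQ}$ has the form $k_{(P}V_{Q)}$, which vanishes on the screen. Therefore
\begin{equation}
\mathcal E_{\rm out}=\mathcal A\;O\,\mathcal E_{\rm in}O^T,\qquad O\in SO(n+2),\label{O}
\end{equation}
where $O$ is parallel transport along the ray and $\mathcal A$ is the focusing factor.

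A 4-d observer sees the restriction of $\mathcal E$ to a 2-plane of the screen. For \eqref{ansatz} this is the plane orthogonal to the torus, and the restriction is the strain of the base metric. A tensor wave has $\mathcal E_{\rm in}$ supported on that plane. Calling $M$ the corresponding $2\times2$ block of $O$, we obtain
\begin{equation}
\mathsf H_{\rm out}=\mathcal A\,M\mathsf H_{\rm in}M^T .\label{M}
\end{equation}
This is the projection rule of \cite{LDL,Wang}, with the tilt now fixed by the background. No symmetry entered \eqref{O}, so it also holds before compactification wherever geometric optics applies.

By \eqref{M}, $\det\mathsf H$ is multiplied by $(\mathcal A\det M)^2\ge0$. Passing from $\Omega_0$ to $\Omega$ multiplies $h_b$ by $\kappa$, because $\delta\chi=0$. Hence, on every background of a KK theory, an initially circular tensor wave obeys
\begin{equation}
h_b^2=\kappa^2\,h\tilde h ,\label{id}
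\end{equation}
with $\kappa$ evaluated at the detector. A real tensor wave of any polarization obeys, at each instant,
\begin{equation}
|h_b|\le|\kappa|\,(h_+^2+h_\times^2)^{1/2}.\label{ineq}
\end{equation}
Equation \eqref{id} says that the polarization tensor remains the square of a vector, as in the double copy on plane waves \cite{ACMN}. The periods of the $y^i$ appear nowhere.

\emph{III. 4-d wave in a generic 4-d theory.}-
To prove a converse we need only one family of backgrounds for \eqref{L}. Take all fields to depend on $u$ and $v$ alone, as for colliding waves \cite{Griffiths}, with
\begin{equation}
ds^2=-2e^{2\sigma}du\,dv+\rho\;dx^Te^{2\Xi}dx .
\end{equation}
Here $x=(x^1,x^2)$, and $\Xi$ is symmetric and traceless. Put $\xi=\Xi_{11}+i\Xi_{12}$. The potentials are transverse, and we write $A^i=A^i_1+iA^i_2$. Finally let
\begin{equation}
Z=N-i\Theta ,
\end{equation}
with the sign fixed by a choice of orientation.

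Set $\xi=0$ and $\rho=e^{2u}$. Choose any smooth curve $\phi(u)$ in $\Sigma$ and any smooth $f(u)\in\mathbb C^n$, and define $A(u)$ by $\dot A=\sqrt\rho\,\bar f$. All the field equations then hold identically, except the $uu$ equation
\begin{equation}
2\dot\sigma=1+|\dot\phi|^2+f^\dagger Nf ,
\end{equation}
which determines $\sigma$. We take $\dot\phi$ and $f$ to vanish outside a finite interval, so that space-time is flat before and after. We call this exact plane wave the \emph{sandwich} $(\phi,f)$.

Send a weak wave through the sandwich in the opposite direction. We may take $\delta\rho=0$, since the $uv$ equation is $\rho_{uv}=0$ and the $vv$ equation is then satisfied to first order. The $uu$ equation fixes $\delta\sigma$, and the transverse trace equation follows from the Bianchi identity because $\dot\rho\ne0$.

Up to terms cubic in the perturbation, the other fields are governed by
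\begin{equation}
\begin{split}
\tfrac14\mathcal L={}&\rho\re(\bar\xi_u\xi_v)+\rho\,G(\phi_u,\phi_v)\\
&+\re\big(\bar A_u^TZA_v-2\bar\xi\,A_u^TNA_v\big),
\end{split}
\end{equation}
where subscripts denote derivatives. In terms of
\begin{equation}
h=\sqrt\rho\,\xi_v,\qquad a=\delta A_v,\qquad s=\sqrt\rho\,\delta\phi_v ,
\end{equation}
the linearized equations are
\begin{equation}
\left\{\begin{aligned}
&\dot h=-f^\dagger Na,\\
&\dot a+\tfrac12N^{-1}\dot Z\,a=hf-\tfrac12N^{-1}d\bar Z(s)\,\bar f,\\
&\nabla_u s=\re\Pi(f,a).
\end{aligned}\right.\label{T}
\end{equation}
Here $\Pi(f,a)=\frac12\operatorname{grad}(f^TZa)$, with the gradient taken on $\Sigma$ at fixed $f$ and $a$. These equations hold at every frequency, and they conserve $|h|^2+a^\dagger Na+|s|^2$. Up to a common factor, the strain has tensor part $h$ and breathing part
\begin{equation}
h_b=\la\beta,s\ra,\qquad\beta=\operatorname{grad}\Omega ,
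\end{equation}
where $\la\,,\ra$ is the complex bilinear extension of $G$.

The left side of the second equation in \eqref{T} defines a connection on $\mathbb C^n$ which preserves $a^\dagger Na$. Let $e_i$ be a unitary frame parallel along $\phi(u)$, and let $\Pi_{ij}=\Pi(e_i,e_j)=\Pi_{ji}$. Using also a parallel frame of $T\Sigma$, and summing over repeated indices, we have
\begin{equation}
\left\{\begin{aligned}
&\dot h=-\bar f_ia_i,\\
&\dot a_i=hf_i-\la\bar\Pi_{ij},s\ra\bar f_j,\\
&\dot s=\re(\Pi_{ij}f_ia_j).
\end{aligned}\right.\label{TF}
\end{equation}

We can now state the result.

\medskip
\noindent\textbf{Theorem.} \emph{For a theory \eqref{L} the following are equivalent.}

(a) \emph{Some sandwich gives a tensor wave a breathing part, and no sandwich turns a tensor wave into a pure breathing wave.}

(b) \emph{After a constant electric-magnetic duality transformation, the theory is a KK theory with $n\ge1$ extra dimensions and $\kappa\not\equiv0$.}

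(c) \emph{Some sandwich gives a tensor wave a breathing part, and there is a real function $\kappa$ on $\Sigma$ such that \eqref{id} holds for initially circular tensor waves on every background.}
\medskip

Duality transformations \cite{GZ} map solutions to solutions without changing $g$ or $\phi$. They preserve sandwiches and tensor waves, and so do not affect (a) or (c).

Assume (b). Then \eqref{id} was proved in Sec.~II. The $\Pi_{ij}$ span the $\gamma$ directions, so $\la\beta,\Pi_{ij}\ra\not\equiv0$ where $\kappa\neq0$. By \eqref{TF}, a weak sandwich at such a point produces breathing at second order in $f$. This gives (c).

Assume (c). A real tensor wave is a circular one plus its conjugate. The real output therefore has tensor part $h+\overline{\tilde h}$ and breathing part $2\re h_b$. If the former vanishes, \eqref{id} gives $h_b^2=-\kappa^2|h|^2\le0$, so the latter vanishes too. This gives (a). It remains to derive (b) from (a).

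\emph{IV. Extra dimensions from the marker.}-
Complexify \eqref{TF}, treating $\bar h$ and $\bar a$ as independent variables $\tilde h$ and $\tilde a$, and letting $s$ be complex. Let $w_0$ be the circular state with $h=1$ and all other entries zero. For $\phi\in\Sigma$, let $\mathcal C_\phi$ be the cone of all complex multiples of the states obtained from $w_0$ by sandwiches ending at $\phi$. For $\zeta\in\mathbb C^*$ define
\begin{equation}
\mathcal R_\zeta(h,a,s,\tilde a,\tilde h)=(\zeta^2h,\zeta a,s,\zeta^{-1}\tilde a,\zeta^{-2}\tilde h).
\end{equation}
For $|\zeta|=1$ this is a rotation about the ray, and the exponents are the helicities.

(i) \emph{The lines of $\mathcal C_\phi$ form a compact connected complex manifold $X$, invariant under every $\mathcal R_\zeta$.}

Sandwiches can be composed, and $(\phi(-u),-f(-u))$ undoes $(\phi,f)$. A sandwich with $f=0$ leaves $w_0$ unchanged. By placing one of these first, we may assume that the scalar curve is a contractible loop at $\phi$.

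Let $K$ be the group of orthogonal maps generated by such sandwiches and by the rotations. It is arcwise connected: scale $f$ to zero and then shrink the loop. It is therefore a connected Lie subgroup \cite{Yamabe}. A rotation conjugates the map of $(\phi,f)$ into that of $(\phi,\bar\zeta f)$ and fixes the line $[w_0]$. Hence $X=K[w_0]$.

The rest is the standard argument for highest-weight orbits. The complexified Lie algebra $\mathfrak k^{\mathbb C}$ of $K$ is graded by helicity, and conjugation reverses the grading. So $\mathfrak k^{\mathbb C}=\mathfrak k+\mathfrak k_{\ge0}$. Since $w_0$ spans the top helicity, $\mathfrak k_{\ge0}$ preserves $[w_0]$. Thus $X$ is open in the orbit of the connected complex group $K^{\mathbb C}$.

The centre of $K$ commutes with the rotations, so it fixes $[w_0]$, and the semisimple part of $K$ is compact. Hence $X$ is compact, and it is the whole orbit of $K^{\mathbb C}$. This group contains every $\mathcal R_\zeta$, which proves (i).

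We also need the infinitesimal action of sandwiches. At constant $\phi$ the flow \eqref{TF} acts on polynomials in the state as the derivation $f_iL_i+\bar f_i\bar L_i$, where
\begin{equation}
\begin{gathered}
L_ih=0,\qquad L_ia_j=\delta_{ij}h,\qquad L_is=\tfrac12\Pi_{ij}a_j,\\
L_i\tilde a_j=-\la\Pi_{ij},s\ra,\qquad L_i\tilde h=-\tilde a_i .
\end{gathered}\label{Li}
\end{equation}
One obtains $\bar L_i$ by $h\leftrightarrow\tilde h$, $a\leftrightarrow\tilde a$, $\Pi\to\bar\Pi$. Let $\mathcal I_\phi$ be the space of polynomials vanishing on $\mathcal C_\phi$. Since $f$ is arbitrary, each $L_i$ and each $\bar L_i$ preserves $\mathcal I_\phi$. Since $w_0\in\mathcal C_\phi$, we have $h^2\notin\mathcal I_\phi$.

(ii) \emph{For each $\phi$ there is $c\ge0$ such that $h_b^2=c\,h\tilde h$ on $\mathcal C_\phi$.}

Suppose first that $\tilde h\not\equiv0$ on $\mathcal C_\phi$. The ratio $h_b^2/(h\tilde h)$ is holomorphic on the connected dense subset of $X$ where $h\tilde h\ne0$, and it is invariant under $\mathcal R_\zeta$. Using $\mathcal R_\zeta$ and a complex rescaling, we can bring any state $w$ of this subset to $h=1$, $\tilde h=-1$.

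The real state $w+\bar w$ is then the output of a real tensor wave and has no tensor part. By (a), $\re h_b(w)=0$, so the ratio is real and non-negative. A real-valued holomorphic function on a connected manifold is constant, which proves the claim in this case.

Suppose next that $\tilde h\equiv0$. Then $\tilde a\equiv0$ by \eqref{Li}. If $h_b(w)\ne0$, the limit of $\mathcal R_\zeta w$ as $\zeta\to0$ is a nonzero purely scalar state. It lies in $\mathcal C_\phi$ because $X$ is compact. A multiple of it has $h_b=1$ and yields a pure breathing wave, against (a). So $h_b\equiv0$ and we take $c=0$.

(iii) \emph{Let $\alpha\in T_\phi\Sigma$ be real. Put $\psi=\la\alpha,s\ra$ and $b_{ij}=\la\alpha,\Pi_{ij}\ra$. If $q=\psi^2-h\tilde h$ lies in $\mathcal I_\phi$, then}
\begin{equation}
\la\Pi_{ij},\Pi_{kl}\ra=b_{ij}b_{kl}+b_{ik}b_{jl}+b_{il}b_{jk}.\label{A}
\end{equation}
\emph{If also $b\neq0$, then $b$ is unitary, and the $\Pi_{ij}$ are real in any frame in which $b=-1$.}

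From \eqref{Li} we obtain two more elements of $\mathcal I_\phi$:
\begin{align}
q_i&=L_iq=\psi\,b_{ij}a_j+h\tilde a_i,\label{qi}\\
q_{ik}&=L_kq_i=\tfrac12b_{ij}b_{kl}a_ja_l+b_{ik}h\psi-h\la\Pi_{ik},s\ra.\label{qik}
\end{align}
Applying $L_jL_l$ to $q_{ik}$ gives
\[
\tfrac12h^2\big(b_{ij}b_{kl}+b_{il}b_{kj}+b_{ik}b_{jl}-\la\Pi_{ik},\Pi_{jl}\ra\big).
\]
Since $h^2\notin\mathcal I_\phi$, this proves \eqref{A}.

Now let $b\ne0$ and $L=f_iL_i$. Take $t\in T_\phi\Sigma\otimes\mathbb C$ and $\lambda\in\mathbb C^n$, and write $\tau_{ij}=\la t,\Pi_{ij}\ra$. Then
\begin{equation}
\begin{aligned}
L^4\big(\psi\la t,s\ra\big)&=\tfrac32\,b(f,f)\,\tau(f,f)\,h^2,\\
L^3\big(\psi\,\lambda_ja_j\big)&=\tfrac32\,b(f,f)\,\lambda_jf_j\,h^2,\\
L^2\big(h\la t,s\ra\big)&=\tfrac12\,\tau(f,f)\,h^2 .
\end{aligned}
\end{equation}
A product of nonzero polynomials in $f$ is nonzero. We therefore have three tests:
\begin{align}
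\psi\la t,s\ra\in\mathcal I_\phi&\ \Rightarrow\ \la t,\Pi_{ij}\ra=0,\label{t1}\\
\psi\,\lambda_ja_j\in\mathcal I_\phi&\ \Rightarrow\ \lambda=0,\label{t2}\\
h\la t,s\ra\in\mathcal I_\phi&\ \Rightarrow\ \la t,\Pi_{ij}\ra=0.\label{t3}
\end{align}

The commutator $Y=L_r\bar L_p-\bar L_pL_r$ preserves $\mathcal I_\phi$ and acts by
\begin{equation}
\begin{aligned}
Yh&=-\delta_{rp}h,\qquad Y\tilde h=\delta_{rp}\tilde h,\qquad Y\psi=\la t_{rp},s\ra,\\
Ya_j&=\delta_{rj}a_p-\tfrac12\la\bar\Pi_{pj},\Pi_{rl}\ra a_l,\\
Y\tilde a_i&=-\delta_{pi}\tilde a_r+\tfrac12\la\Pi_{ri},\bar\Pi_{pj}\ra\tilde a_j ,
\end{aligned}
\end{equation}
where $t_{rp}=\frac12(b_{rj}\bar\Pi_{pj}-\bar b_{pj}\Pi_{rj})$.

Since $Yq=2\psi\la t_{rp},s\ra$, test \eqref{t1} shows that $t_{rp}$ is orthogonal to every $\Pi_{ij}$. Since $\bar t_{rp}=-t_{pr}$, it is also orthogonal to every $\bar\Pi_{ij}$. Thus $\la t_{rp},\bar t_{rp}\ra=0$, so $t_{rp}=0$, that is
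\begin{equation}
b_{rj}\bar\Pi_{pj}=\bar b_{pj}\Pi_{rj}.\label{B}
\end{equation}

In particular $Y\psi=0$. The terms $h\tilde a$ cancel in the combination
\[
Yq_i+\delta_{rp}q_i+\delta_{pi}q_r-\tfrac12\la\Pi_{ri},\bar\Pi_{pj}\ra q_j=\psi\,\lambda_la_l ,
\]
where
\begin{equation}
\begin{split}
\lambda_l={}&b_{ir}\delta_{pl}+b_{il}\delta_{pr}+b_{rl}\delta_{pi}\\
&-\tfrac12b_{ij}\la\bar\Pi_{pj},\Pi_{rl}\ra-\tfrac12b_{lj}\la\bar\Pi_{pj},\Pi_{ri}\ra .
\end{split}
\end{equation}
Using \eqref{B} and then \eqref{A}, and setting $m=1-\bar bb$, this becomes
\begin{equation}
\lambda_l=b_{ir}m_{pl}+b_{il}m_{pr}+b_{rl}m_{pi}.
\end{equation}
By \eqref{t2} it vanishes. Contracting with $f_if_rf_l$ gives $3\,b(f,f)\,m_{pl}f_l=0$, so $m=0$ and $b$ is unitary.

A symmetric unitary matrix can be brought to $-1$ by a unitary change of frame. In such a frame \eqref{B} reads $\bar\Pi_{pr}=\Pi_{rp}$. This proves (iii).

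(iv) \emph{The tensor $\Pi$ is covariantly constant.}

In parallel frames a sandwich with $f=0$ is the identity. So $\mathcal C_\phi$ and $\mathcal I_\phi$ are constant along any curve, and we drop the label $\phi$.

By (a), some sandwich produces breathing. At its endpoint $c>0$ in (ii), and $\alpha=\beta/\sqrt c$ gives $q\in\mathcal I$. Transport $\alpha$ back along the curve of this sandwich. By \eqref{TF}, $\dot\psi=\re b(f,a)$. As $\psi$ starts at zero and ends nonzero, $b\neq0$ at some point $\phi_0$ of the curve. There (iii) applies, and we choose a frame with $b=-1$.

Follow any curve from $\phi_0$ to a point $\phi_1$, carrying $\alpha$ and the frame by parallel transport. Then $q$ stays in $\mathcal I$. The difference of the polynomials \eqref{qi} at the two ends is $\psi\,[b(\phi_1)-b(\phi_0)]_{ij}a_j$. Test \eqref{t2} at $\phi_0$ gives $b(\phi_1)=-1$. By (iii), $\Pi_{ij}(\phi_1)$ is real.

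The difference of the polynomials \eqref{qik} is now $-h\la d_{ik},s\ra$, where $d_{ik}=\Pi_{ik}(\phi_1)-\Pi_{ik}(\phi_0)$. Test \eqref{t3}, applied at both ends, makes $d_{ik}$ orthogonal to $\Pi_{ik}(\phi_1)$ and to $\Pi_{ik}(\phi_0)$. So the real vector $d_{ik}$ is orthogonal to itself and vanishes. Since $\Sigma$ is connected, (iv) follows.

(v) \emph{The couplings are those of \eqref{KK}.}

The duality group $Sp(2n,\mathbb R)$ acts transitively on the values of $iZ$ by fractional linear maps \cite{GZ}. The stabilizer of $Z=1$ is $U(n)$, which acts by $dZ\to U^T dZ\,U$. Duality does not affect $q$. We may therefore assume that $Z(\phi_0)=1$, and that $b=-1$ at $\phi_0$ in the standard frame.

Along any curve from $\phi_0$, let $e$ be the matrix of the parallel frame, with $e=1$ initially. Then $N^{-1}=ee^\dagger$ and $e^T\dot Ze=2S$, where $S_{ij}=\la\Pi_{ij},\dot\phi\ra$ is real. The equation of parallel transport is
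\begin{equation}
\dot e=-e\,e^\dagger(e^T)^{-1}S .
\end{equation}
The real solution of $\dot e=-eS$ satisfies it, so $e$ is real by uniqueness. Then $\dot Z$ is real, and $\Theta=0$ on all of $\Sigma$.

By (iv), the span $\mathcal P$ of the $\Pi_{ij}$ is a parallel distribution. Its orthogonal complement is $\ker dN$. The local de Rham theorem \cite{KN} makes $\Sigma$ locally a Riemannian product $\Sigma_1\times\Sigma_2$, with $T\Sigma_1=\mathcal P$ and $N$ constant along $\Sigma_2$. Let $\chi$ be coordinates on $\Sigma_2$.

Take $V=x_{ij}\Pi_{ij}$ with $x$ symmetric. By \eqref{A} with $b=-1$,
\begin{equation}
S\equiv\tfrac12e^TdN(V)\,e=2x+(\tr x)\,1 .\label{S}
\end{equation}
This relation is invertible, so the entries of $N$ are local coordinates on $\Sigma_1$. Moreover
\begin{equation}
|V|^2=\tr(xS)=\frac12\Big[\tr S^2-\frac{(\tr S)^2}{n+2}\Big],
\end{equation}
which is the metric in \eqref{KK}. Defining $\gamma=(\det N)^{-1/(n+2)}N$ gives $N=\Delta^{1/2}\gamma$ and proves (v).

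(vi) \emph{$\Omega$ depends on $\gamma$ only through $\Delta$.}

Apply (ii) at an arbitrary point. If $c=0$, then $h_b\in\mathcal I$, and applying $L^2$ gives $\la\beta,\Pi_{ij}\ra=0$. If $c>0$, compare \eqref{A} for $\alpha=\beta/\sqrt c$ with \eqref{A} for $b=-1$. Contracting both with four copies of $f$ gives $\la\beta,\Pi(f,f)\ra^2=c\,(f_if_i)^2$. In either case
\begin{equation}
d\Omega(\Pi_{ij})=-\kappa\,\delta_{ij}
\end{equation}
with $\kappa$ real.

On the other hand $\Omega_0=-\ln\det N/[2(n+2)]$, and \eqref{S} gives $d\Omega_0(\Pi_{ij})=-\delta_{ij}$. So $d\Omega=\kappa\,d\Omega_0$ along $\Sigma_1$, which is (vi). Finally $\kappa^2=c$ is nonzero at the endpoint used in (iv), and $n\geq1$ because $b\ne0$. This establishes (b) and completes the proof.

\emph{V. 4-d gravitational wave with $(4+n)$-d origin.}-
A ring of test particles is stretched along its principal axes by the eigenvalues $h_b\pm|h|$ of the real strain. For $\kappa=1$, \eqref{ineq} says that a wave born as a tensor wave never stretches both axes at once. The ring may be deformed into unequal ellipses, as in \cite{AM}, but it never expands as a circle. In every non-KK theory in which sandwiches generate breathing, some sandwich makes it do exactly that.

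As an illustration take one canonical scalar, with $N=e^{-2\mu\phi}$, $\Theta=0$, $\Omega=\beta\phi$ and $\mu,\beta>0$. Keep $\phi$ constant and $f$ real. Put $\ell=\int f\,du$ and $\nu=(1+\mu^2)^{1/2}$. By \eqref{TF}, a unit $h_+$ wave emerges with tensor amplitude $T_+$ and breathing amplitude $T_b$, and a unit $h_\times$ wave with amplitude $T_\times$, where
\begin{equation}
\begin{gathered}
T_+=\frac{\mu^2+\cos\nu\ell}{1+\mu^2},\qquad T_\times=\cos\ell,\\
T_b=-\beta\mu\,\frac{1-\cos\nu\ell}{1+\mu^2}.
\end{gathered}
\end{equation}
For $\mu\le1$, $T_+$ vanishes when $\cos\nu\ell=-\mu^2$, leaving pure breathing. For $\mu>1$ and $\mu\ne\sqrt3$, the Theorem shows that a more general sandwich does the same.

Here the identity \eqref{id} reads $T_b^2=\kappa^2(T_+^2-T_\times^2)$. It holds for all $\ell$ at the KK value $\mu=\sqrt3$, with $\kappa=\sqrt3\,\beta$. In general
\begin{equation}
\frac{T_b^2}{T_+^2-T_\times^2}=3\beta^2\Big[1+\frac{2}{15}(3-\mu^2)\,\ell^2+O(\ell^4)\Big].\label{weak}
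\end{equation}

The number of extra dimensions can also be obtained from the strain alone. Take a KK theory with $\kappa=1$, at constant scalars with $\gamma=1$. Form the $n\times2$ matrices $\mathsf a=(\re a,\im a)$ and $\mathsf f=(\re f,-\im f)$. By \eqref{A} and \eqref{S}, the system \eqref{TF} becomes $\dot{\mathcal E}=[\mathsf W,\mathcal E]$, with
\begin{equation}
\mathcal E=\begin{pmatrix}\mathsf H&\mathsf a^T\\ \mathsf a&\frac12d\gamma(s)\end{pmatrix},\qquad
\mathsf W=\begin{pmatrix}0&-\mathsf f^T\\ \mathsf f&0\end{pmatrix},
\end{equation}
in agreement with \eqref{O}. The matrices $\mathsf W$ generate $\mathfrak{so}(n+2)$, so sandwiches produce every $O\in SO(n+2)$. In particular \eqref{ineq} is sharp, with equality when $\det M=0$.

Given a finite list of such sandwiches, consider the $3\times2$ matrix taking $(h_+,h_\times)_{\rm in}$ to $(h_+,h_\times,h_b)_{\rm out}$ across the $j$th followed by the $k$th, with the focusing factor removed. Assemble these blocks into one matrix, with block rows $k$ and block columns $j$. It factors through the space of traceless symmetric matrices $\mathcal E$, so
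\begin{equation}
\text{rank}\le\tfrac12(n+1)(n+4).
\end{equation}
The group $SO(n+2)$ acts irreducibly on that space. Hence for a suitable list the intermediate states span it and the measured components span its dual, and equality holds. The maximal rank thus determines $n$.

\emph{VI. Concluding remarks.}-
A breathing mode alone does not indicate extra dimensions. Within the class \eqref{L}, the marker is that propagation can give a tensor wave some breathing but can never leave it with breathing only. This qualitative property fixes every coupling of the vector fields and the metric of the scalars that couple to them. The result is Einstein gravity in $4+n$ dimensions, and the waves then obey the exact relation \eqref{id}, whatever the size of the torus.

The result has limits. Like \cite{AM}, it concerns the massless sector. It identifies the Lagrangian as a KK reduction, and does not cover scalar potentials, higher derivatives or the massive tower. A theory that fails the test may still have extra dimensions, for instance if it has further gauge fields in the bulk.

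Condition (a) also ranges over all sandwiches, so finitely many observations can refute it or test \eqref{id}, but cannot exhaust it. The mixing angle $\ell$ is the Gertsenshtein angle, which is tiny for known astrophysical fields, and \eqref{weak} shows that the KK coupling is singled out only at higher order in $\ell$. We make no claim of present detectability. What is established is a polarization property that, among the theories \eqref{L}, only extra dimensions can produce.

\end{document}
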